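\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The complex roots of a sparse bivariate \\ polynomial on a real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\maketitle

\begin{abstract}
Let $f\in\mathbb{R}[x,y]$ have $t$ terms and degree $d$, and let $g\not\equiv0$ be its restriction to a real line $y=ax+b$ with $ab\neq0$. Avenda\~no bounded the number of real roots of $g$ by a linear function of $t$. We obtain linear bounds for the complex roots. Every non-real root has multiplicity at most $t-1$, and every disc with center $z\in\mathbb{C}\setminus\{0,-b/a\}$ and radius $\rho\min(|z|,|z+b/a|)$ contains at most $C(t+\rho d)$ roots, where $C$ is an absolute constant. The first bound is sharp, and the second is sharp up to the value of $C$. The previous bounds were quadratic in $t$, even for a single non-real root.
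\end{abstract}

\section{Introduction}

By Descartes' rule of signs, a real univariate polynomial with $t$ terms has at most $t-1$ positive roots. The rule has two classical complex companions. Haj\'os \cite{Haj53} showed that every non-zero complex root has multiplicity at most $t-1$. Tijdeman's estimate for exponential sums \cite{Tij71} implies that, in degree $d$, a disc with center $z\neq0$ and radius $\rho|z|$ contains $O(t+\rho d)$ roots.

\bigskip

For systems of equations, Khovanskii \cite{Kho91} gave bounds that are exponential in the number of terms. For a plane curve with $t$ terms and a real line, Avenda\~no \cite{Ave07} proved that the number of real intersection points is infinite or at most $6t-4$. Points off the coordinate axes are counted there with multiplicities. Bihan and El Hilany \cite{BEH15} lowered this to $6t-7$, which is attained for $t=3$. When the line is replaced by a curve of fixed degree, Koiran, Portier and Tavenas \cite{KPT15} obtained a bound cubic in $t$.

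\bigskip

Less is known about the complex intersection points. Koiran and Skomra \cite{KS19} bounded their multiplicities, off the axes, by a quadratic function of $t$. For a line, the best bound we know of is $(t-1)(t+2)/2$, proved by Mousseau \cite{Mou26} for all trinomial curves. Both proofs use Wronskians and allow complex coefficients.

\bigskip

We show that, in the setting of Avenda\~no's theorem, both complex companions of Descartes' rule hold. If $ab=0$, the restriction to the line has at most $t$ terms and the univariate results apply, so we leave this case aside.

\begin{theorem}\label{thm:mult}
Let $f\in\mathbb{R}[x,y]$ have at most $t$ non-zero terms, let $a,b\in\mathbb{R}\setminus\{0\}$, and suppose that $g(x)=f(x,ax+b)$ is not identically zero. Then every non-real root of $g$ has multiplicity at most $t-1$.
\end{theorem}

\begin{theorem}\label{thm:disc}
There is an absolute constant $C$ with the following property. Let $f$ and $g$ be as above, with $\deg f\leqslant d$. For every $z\in\mathbb{C}\setminus\{0,-b/a\}$ and every $\rho>0$, the disc
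\[
|x-z|\leqslant\rho\,\min(|z|,|z+b/a|)
\]
contains at most $C(t+\rho d)$ roots of $g$, counted with multiplicities.
\end{theorem}

The polynomial $(x^2+1)^{t-1}$ attains the bound of Theorem \ref{thm:mult} for every $t$. Together with $x^d-1$, it shows that both summands in Theorem \ref{thm:disc} are needed. The constant $C$ does not deteriorate as $z$ approaches the real axis.

\bigskip

These theorems do not lower the bound $6t-7$ for the real roots. They also need real coefficients: without this hypothesis Theorem \ref{thm:mult} is false (Remark \ref{rem:complex}), and we have not been able to decide whether some linear bound survives.

\bigskip

Our proof starts from the Horner scheme of \cite{Ave07}. We correct its coefficients by a contour integral and read the result as a family of similar triangles that covers the plane at most $t$ times. The corrected array is a combination of translates of the inverse Kasteleyn matrix of the honeycomb lattice \cite{KOS06}. The passage to triangles is modelled on Tutte's dissections \cite{Tut48} and on the T-graphs of Kenyon and Sheffield \cite{KSh04}. For Theorem \ref{thm:disc} we add a discrete form of the length--area method for multivalent functions \cite{Hay94}. We borrow these ideas, but prove what we need about them.

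\bigskip

As an application, we give a short test for the factor $y-x-1$ of a sparse polynomial. Polynomial-time tests were already known \cite{KaKo05,Ave07,CGKPS}. This one uses neither factorization nor a gap theorem.

\section{Proof of Theorem \ref{thm:mult}}\label{sec:mult}

After the substitution $(x,y)\mapsto(bx/a,by)$, we may assume in both theorems that $a=b=1$. From now on $y$ stands for $x+1$, and
\[
g(x)=\sum_{(j,k)\in\mathbb{Z}^2}c_{j,k}\,x^jy^k ,
\]
where at most $t$ of the real numbers $c_{j,k}$ are non-zero, all with $j,k\geqslant0$ and $j+k\leqslant d$. Fix $z$ with $\Im z>0$, and let $M\geqslant0$ be the order of $g$ at $z$. For $p=(j,k)$ put
\[
w=z+1,\qquad \gamma=z/w,\qquad m(p)=z^jw^k,\qquad \zeta(p)=j+k\gamma .
\]
Since $\Im\gamma>0$, the map $\zeta:\mathbb{R}^2\to\mathbb{C}$ is an orientation-preserving isomorphism.

\begin{definition}
For $p=(j,k)\in\mathbb{Z}^2$, let $P(p)$ be the coefficient of $x^j$ in the polynomial $\sum_{\alpha}\sum_{\beta\geqslant k}c_{\alpha,\beta}\,x^\alpha y^{\beta-k}$, and let $\omega_p=g(x)\,x^{-j-1}y^{-k}\,dx$. We define a real number and a line by
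\[
U(p)=P(p)+\frac1\pi\Im\int_z^1\omega_p,\qquad
\ell_p=\{\xi\in\mathbb{C}:\ \Im(\xi/m(p))=\pi U(p)\}.
\]
All paths of integration run in the upper half-plane.
\end{definition}

The identity $1=1/y+x/y$ shows that
\begin{equation}\label{eq:rec}
U(j,k)-U(j,k+1)-U(j-1,k+1)=c_{j,k}.
\end{equation}
Indeed, $P$ satisfies this recurrence and the integral satisfies the homogeneous one.

\begin{lemma}\label{lem:end}
We have $\pi U(p)=\Im\int_z^{x_0}\omega_p$ for a real number $x_0$ in each of the following cases:
\begin{itemize}
\item $k\leqslant0$ and $x_0<0$;
\item $j<0$ and $x_0>-1$;
\item $j+k>d$ and $x_0\notin[-1,0]$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\omega_p$ is real on the real axis. Hence $\Im\int_z^{x_0}\omega_p$ is constant between poles, and increases by $\pi$ times the residue when $x_0$ passes a pole from right to left. In the first case there is no pole at $-1$, and the residue at $0$ is $P(p)$. In the second, $P(p)=0$ and there is no pole at $0$. In the third, $P(p)=0$ and there is no pole at infinity, so the residues at $0$ and $-1$ add up to zero.
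\end{proof}

We triangulate the plane by the \emph{white} and \emph{black} triangles
\[
W_{j,k}=\big((j,k),(j+1,k),(j,k+1)\big),\qquad
B_{j,k}=\big((j,k),(j,k+1),(j-1,k+1)\big),
\]
whose vertices are listed counterclockwise. The line $\ell_p$ has direction $m(p)$, and none of $z$, $w$, $z/w$ is real. So for adjacent points $p,q$, the lines $\ell_p$ and $\ell_q$ meet in a single point, at one of three fixed angles.

\begin{lemma}\label{lem:asym}
There is a constant $\kappa\neq0$ such that, for adjacent $p,q$ tending to infinity,
\[
\ell_p\cap\ell_q=\kappa\,\zeta(p)^{-M-1}(1+o(1)).
\]
\end{lemma}

\begin{proof}
Let $N=\max(|j|,|k|)>d+1$. We choose one of four arcs $\Gamma$ starting at $z$. If $k=\pm N$, follow the circle $|x|=|z|$ to the point $\pm|z|$. Otherwise $j=\pm N$, and we follow the circle $|y|=|w|$ to the point $-1\mp|w|$. Lemma \ref{lem:end} applies in each case, so $J(p)=m(p)\int_\Gamma\omega_p$ lies on $\ell_p$.

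Parametrize $\Gamma$ by arc length, $x=z+\nu s+O(s^2)$. Along $\Gamma$, one of $|x|,|y|$ is constant, and the other is strictly monotone with non-zero derivative at $s=0$. By our choice of direction,
\[
|m(p)\,x^{-j-1}y^{-k}|\leqslant C'e^{-c'Ns},
\]
with $C',c'>0$ independent of $p$. Write $g(x)=g_0(x-z)^M+\cdots$. Let $p\to\infty$ along a sequence for which $\Gamma$ is fixed and $\zeta(p)/N$ has a limit $\zeta_0$. The substitution $s=v/N$ and dominated convergence give
\[
N^{M+1}J(p)\longrightarrow\frac{g_0}{z}\int_0^\infty(\nu v)^Me^{-\zeta_0\nu v/z}\,\nu\,dv=g_0\,M!\,z^M\zeta_0^{-M-1}.
\]
Every sequence tending to infinity has such a subsequence. Therefore $J(p)=\kappa\,\zeta(p)^{-M-1}(1+o(1))$, with $\kappa=g_0M!z^M$. Finally, $\ell_p\cap\ell_q=J(p)+O(|J(p)-J(q)|)$, because the angle between the two lines is one of three fixed angles.
\end{proof}

The next lemma is the geometric core of both proofs.

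\begin{lemma}\label{lem:tri}
If $c_p=0$, the three lines attached to the vertices of $B_p$ are concurrent. For every white triangle $W_p=(q_1,q_2,q_3)$, the points
\[
v_0=\ell_{q_2}\cap\ell_{q_3},\qquad v_1=\ell_{q_3}\cap\ell_{q_1},\qquad v_2=\ell_{q_1}\cap\ell_{q_2}
\]
satisfy $v_2-v_0=\gamma(v_1-v_0)$. Hence the triangle $T_p=(v_0,v_1,v_2)$ is either a point or positively oriented.
\end{lemma}

\begin{proof}
For each $\xi$, the array $\Im(\xi/m(p))$ satisfies the homogeneous form of \eqref{eq:rec}. This gives the first claim. For the second, if $v_0=v_1$ then all three points coincide. Otherwise put $\gamma'=(v_2-v_0)/(v_1-v_0)$. The directions of the lines show that $\gamma'\in\mathbb{R}\gamma$ and $1-\gamma'\in\mathbb{R}w^{-1}=\mathbb{R}(1-\gamma)$. Since $\gamma$ and $1-\gamma$ are linearly independent over $\mathbb{R}$, we get $\gamma'=\gamma$.
\end{proof}

\begin{proposition}\label{prop:cover}
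We have $M+1\leqslant t$. Moreover, almost every point of $\mathbb{C}$ lies in at most $t$ of the triangles $T_p$.
\end{proposition}

\begin{proof}
Join the midpoints of the sides of every lattice triangle. This tiles the plane by small white triangles, small black triangles, and one hexagon around each lattice point. Send the midpoint of each edge $pq$ to $\ell_p\cap\ell_q$, and extend this map linearly to the sides of the tiles.

Let $\xi\neq0$ lie on none of the lines $\ell_p$. For each tile, consider the winding number around $\xi$ of the image of its boundary. For the hexagon around $p$ it is $0$, since the image lies in $\ell_p$. By Lemma \ref{lem:tri}, for the white tile in $W_p$ it is $1$ if $\xi\in T_p$ and $0$ otherwise. For a black tile it is at least $-1$, and it is $0$ with at most $t$ exceptions.

Add these numbers over the tiles contained in a large disc centered at the origin. Interior sides cancel. If $\Sigma$ is the image of the remaining boundary cycle, then
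\begin{equation}\label{eq:wind}
\operatorname{wind}(\Sigma,\xi)\ \geqslant\ \#\{\text{white tiles in the disc with }\xi\in T_p\}-t .
\end{equation}
By Lemma \ref{lem:asym}, $\Sigma$ avoids $0$ and winds $-(M+1)$ times around it. Taking $\xi$ close to $0$ in \eqref{eq:wind} gives $M+1\leqslant t$. If instead we fix $\xi$ and let the disc grow, then $\Sigma$ shrinks to $0$ and the left side of \eqref{eq:wind} becomes zero. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Proposition \ref{prop:cover} gives the bound for roots in the upper half-plane. The other non-real roots are their conjugates.
\end{proof}

\begin{remark}\label{rem:complex}
The Wronskian of $x^2$, $xy^2$, $y^5$ is $2y^4(3x^3-7x^2+4x-1)$, and the cubic factor has discriminant $-87$. So some non-zero complex combination of these three terms has a non-real root of multiplicity at least $3$.
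\end{remark}

\section{Proof of Theorem \ref{thm:disc}}

In this section $C$ and $c$ denote positive absolute constants, which may change from line to line. We write $X\lesssim Y$ for $X\leqslant CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

Discs that reach the real axis are handled by a classical argument of Obreschkoff type. It uses Avenda\~no's result \cite[Proposition 2.4]{Ave07} that the coefficient sequence of $g=\sum g_ix^i$ has at most $2t-2$ changes of sign.

\begin{lemma}\label{lem:sector}
For $0<\vartheta<\pi$, the polynomial $g$ has at most $2t-1+2d\vartheta/\pi$ non-zero roots with $|\arg x|<\vartheta$.
\end{lemma}

\begin{proof}
We may assume that $g$ is not constant. By approximating $\vartheta$ from above, we may also assume that $\vartheta/\pi$ is irrational and that no non-zero root has argument $\vartheta$. The polynomial $\Im g(se^{i\vartheta})=\sum_l g_l\sin(l\vartheta)s^l$ has at most $2t-2+d\vartheta/\pi$ changes of sign, and so at most that many positive roots. Hence the net change of $\arg g$ along each side of the sector is at most $(2t-1)\pi+d\vartheta$ in absolute value. A large arc across the sector contributes at most $2d\vartheta+o(1)$, and a small arc around $0$ at most $o(1)$. The argument principle finishes the proof.
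\end{proof}

We now keep the notation of Section \ref{sec:mult} and assume in addition that
\begin{equation}\label{eq:norm}
|z|\leqslant1\leqslant|w|.
\end{equation}
Write $z=re^{i\theta}$ and $\gamma=\tau+ih$. Then $0<\theta\leqslant2\pi/3$ and
\[
|\gamma|\leqslant1,\qquad|1-\gamma|\leqslant1,\qquad 0\leqslant\tau\leqslant|\gamma|\asymp r,\qquad h=\frac{r\sin\theta}{|w|^2}\asymp r\theta .
\]
In particular $\zeta$ changes by at most $1$ along an edge of the lattice.

\begin{definition}
We put $Q(s)=s+s^2/\theta$ and, for $p=(j,k)$,
\begin{equation}\label{eq:phi}
\varphi(p)=\ell_{j,k}\cap\ell_{j+1,k}=\frac{\pi z}{\Im z}\,m(p)\big(U(j,k)-\bar z\,U(j+1,k)\big).
\end{equation}
Given $R\geqslant\max(2d+60,\,1/\theta)$, we put $A=\max\{|\varphi(p)|:R\leqslant|\zeta(p)|\leqslant2R\}$.
\end{definition}

The next two lemmas bound $g$ in terms of $\varphi$, and $\varphi$ in terms of $g$.

\begin{lemma}\label{lem:upper}
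There is an absolute constant $C_0$ such that
\[
|g(ze^u)|\lesssim RA\,e^{C_0RQ(|u|)}
\]
whenever $|u|\leqslant1/4$ or $u\in i[0,\pi]$. In particular $A>0$.
\end{lemma}

\begin{proof}
Let $|u|\leqslant1/3$, $x=ze^u$ and $E(p)=x^jy^k/m(p)$. We have $\log(y/w)=\gamma u+O(r|u|^2)$ and $|k|\leqslant|\zeta(p)|/h$. Hence $|E(p)|\leqslant e^{CRQ(|u|)}$ when $|\zeta(p)|\leqslant2R$. By \eqref{eq:rec} and \eqref{eq:phi},
\[
\varphi(j,k)-(1-\gamma)\varphi(j,k+1)-\gamma\varphi(j-1,k+1)=\frac{\pi z}{\Im z}\,m(p)\,(c_{j,k}-\bar z\,c_{j+1,k}).
\]
Take a smooth function $\chi:\mathbb{C}\to[0,1]$, equal to $1$ for $|\zeta|\leqslant1.2R$ and to $0$ for $|\zeta|\geqslant1.8R$, with first derivatives $O(R^{-1})$ and second derivatives $O(R^{-2})$. Multiply the last identity by $\chi(\zeta(p))E(p)$ and sum over $p$. Writing $\zeta=\zeta(p)$, we get
\begin{equation}\label{eq:green}
\frac{\pi z}{\Im z}\Big(1-\frac{\bar z}x\Big)g(x)=\sum_p\varphi(p)E(p)\Big[\chi(\zeta)-\frac1y\,\chi(\zeta-\gamma)-\frac xy\,\chi(\zeta+1-\gamma)\Big].
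\end{equation}
The bracket vanishes unless $R\leqslant|\zeta|\leqslant2R$, which leaves $O(R^2/h)$ points. We have $x/y=\gamma+O(r|u|)$. If $d\chi$ is the real differential of $\chi$ at $\zeta$, Taylor's formula shows that the bracket equals
\[
h\,d\chi(i)+\Big(\tau-\frac xy\Big)d\chi(1)+O\Big(\frac r{R^2}\Big)=O\Big(\frac hR\Big(1+\frac{|u|}\theta\Big)\Big).
\]
Since $1+|u|/\theta\leqslant e^{R|u|}$, the right side of \eqref{eq:green} is $O(RAe^{CRQ(|u|)})$.

The modulus of the left side is $\asymp|g(x)|\,|u+2i\theta|/\theta$. This proves the bound for $|u|\leqslant1/3$ outside the open disc $|u+2i\theta|<\theta/10$. If this disc meets $\{|u|\leqslant1/4\}$, then it lies in $\{|u|<1/3\}$, and the maximum principle extends the bound to it.

Finally, let $u=is$ with $1/4\leqslant s\leqslant\pi$. As $\deg g\leqslant d$, the maximum of $|g|$ on $|x-z|\leqslant2r$ is at most $10^d$ times its maximum on $|x-z|\leqslant r/5$. The latter disc is covered by the case $|u|\leqslant1/4$, and $10^d\leqslant e^{CRQ(s)}$.
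\end{proof}

\begin{lemma}\label{lem:row}
There is an absolute constant $c_0>0$ such that, for all integers $j$ and $n\geqslant0$,
\[
|\varphi(j,-n)|\lesssim\int_0^{\pi-\theta}|g(ze^{is})|\,(1+s/\theta)\,e^{-c_0nhQ(s)}\,ds .
\]
\end{lemma}

\begin{proof}
Let $p=(j,-n)$, and integrate along the arc $x=ze^{is}$, $0\leqslant s\leqslant\pi-\theta$. The first case of Lemma \ref{lem:end} gives
\[
2\pi i\big(U(j,-n)-\bar z\,U(j+1,-n)\big)=\int\Big(1-\frac{\bar z}x\Big)\omega_p-\overline{\int\Big(1-\frac zx\Big)\omega_p}.
\]
Both factors in front of $\omega_p$ have modulus at most $2\theta+s$. Moreover $|m(p)\omega_p|=|g(x)|\,|y/w|^n\,ds$, and
\[
|y/w|^2=1-\frac{4r}{|w|^2}\sin\Big(\theta+\frac s2\Big)\sin\frac s2\leqslant e^{-chQ(s)},
\]
because $\theta+s/2\leqslant5\pi/6$. Now use \eqref{eq:phi}.
\end{proof}

The covering property prevents $\varphi$ from decaying quickly.

\begin{proposition}\label{prop:decay}
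For every $\Lambda\geqslant3$ there is $C_\Lambda>0$, depending only on $\Lambda$, such that if $R\theta\geqslant C_\Lambda t$ and $n=\lceil\Lambda R/h\rceil$, then
\[
\sup_j|\varphi(j,-n)|\geqslant e^{-C_\Lambda t}A.
\]
\end{proposition}

\begin{proof}
Suppose that the supremum is at most $2^{-L-1}A$, for an integer $L\geqslant1$. It suffices to show that $L\lesssim\Lambda t$.

Call $p=(j,k)$ \emph{exceptional} if $c_{j,k}\neq0$ or $c_{j+1,k}\neq0$. There are at most $2t$ such points, all with $|\zeta(p)|\leqslant d+1$. For any other $p$, Lemma \ref{lem:tri} shows that the vertices of $T_p$ are
\[
v_0=\varphi(j,k+1),\qquad v_1=\varphi(j-1,k+1),\qquad v_2=\varphi(j,k).
\]
Thus $\varphi$ maps the vertices of $B_p$ to those of $T_p$, preserving the orientation. It also maps the vertices of $W_{j-1,k}$ into the line $\ell_p$. The triangle $T_p$ has diameter $\sigma_p=|v_1-v_0|$ and area $h\sigma_p^2/2$.

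\medskip
\emph{Step 1: a long path on which $\varphi$ is large.}
Let $p_0$ attain the maximum $A$, and let $\mathcal{K}$ be its connected component in the set of lattice points where $|\varphi|>A/2$. We claim that $\zeta(\mathcal{K})$ leaves the open axis-parallel square with center $\zeta(p_0)$ and side $R/5$.

Suppose not, and consider the finitely many lattice triangles with a vertex in $\mathcal{K}$. None has an exceptional vertex. The boundary edges of their union have both ends in $\{|\varphi|\leqslant A/2\}$. Adding winding numbers as in Proposition \ref{prop:cover}, we see that each non-degenerate $T_p$ arising from these triangles lies in the disc $|\xi|\leqslant A/2$. But some edge joins $\mathcal{K}$ to its complement. The black triangle on this edge gives a non-degenerate $T_p$ with a vertex outside that disc, a contradiction.

So there is a lattice path $\mathcal{P}$ in $\{|\zeta|\leqslant2.5R\}$ on which $|\varphi|>A/2$, and along which $\Re\zeta$ or $\Im\zeta$ varies by at least $R/10$.

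\medskip
\emph{Step 2: a cut-off with small differences.}
Let $\mathcal{B}$ be the set of lattice points with $|\Re\zeta|\leqslant4R$ and $|k|\leqslant n$. It has $O(\Lambda R^2/h)$ elements. Consider the $L$ levels $\lambda=2^{-l}A$, $2\leqslant l\leqslant L+1$. A non-exceptional $p\in\mathcal{B}$ is \emph{active} at level $\lambda$ if $T_p$ meets the annulus $\lambda\leqslant|\xi|\leqslant2\lambda$. It is \emph{small} if, in addition, $\sigma_p\leqslant\lambda/2$. A point is small for at most three levels, so we can fix a level $\lambda$ with $O(\Lambda R^2/(hL))$ small points. Put
\[
S_p=\lambda^{-2}\operatorname{area}\big(T_p\cap\{|\xi|\leqslant4\lambda\}\big).
\]
Proposition \ref{prop:cover} gives $\sum_pS_p\leqslant16\pi t$.

Take a smooth $\Psi:\mathbb{C}\to[0,1]$, equal to $0$ for $|\xi|\leqslant\lambda$ and to $1$ for $|\xi|\geqslant2\lambda$, with first derivatives $O(\lambda^{-1})$ and second derivatives $O(\lambda^{-2})$. Then $\psi=\Psi\circ\varphi$ equals $0$ on the row $k=-n$ and $1$ on $\mathcal{P}$. Define
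\begin{align*}
H_p&=|\psi(j,k+1)-\psi(j-1,k+1)|,\\
V_p&=|\psi(j,k)-(1-\tau)\psi(j,k+1)-\tau\psi(j-1,k+1)|.
\end{align*}
Both are at most $1$, and both vanish if $p\in\mathcal{B}$ is neither exceptional nor active.

If $p$ is small, then $S_p=h\sigma_p^2/(2\lambda^2)$. The point $v_2$ is at distance $h\sigma_p$ from $(1-\tau)v_0+\tau v_1$, so Taylor's formula gives
\[
H_p\lesssim\frac{\sigma_p}\lambda\lesssim\sqrt{S_p/h},\qquad
V_p\lesssim\frac{h\sigma_p}\lambda+\frac{\tau\sigma_p^2}{\lambda^2}\lesssim\sqrt{hS_p}+\frac{S_p}\theta .
\]

If $p$ is active but not small, we claim that $H_p\lesssim S_p/h$ and $V_p\lesssim S_p/\theta$. Shrinking $T_p$ by the factor $\lambda/(2\sigma_p)$ towards one of its points in the annulus shows that $S_p\geqslant h/8$. This gives the first bound, and also $\tau\lesssim S_p/\theta$. Since $V_p\leqslant|\Psi(v_2)-\Psi(v_0)|+\tau$, we may now assume that the side $v_0v_2$ meets the annulus. Put $\eta=\max(|\gamma|,\lambda/(2\sigma_p))\leqslant1$. The triangle with vertices $v_0$, $v_2$, $v_0+\eta(v_1-v_0)$ lies in $T_p$, has area $h\eta\sigma_p^2/2$, and has diameter at most $2\eta\sigma_p$. Shrink it by the factor $\lambda/(2\eta\sigma_p)$ towards a point of $v_0v_2$ in the annulus. We obtain
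\[
S_p\geqslant\frac h{8\eta}\gtrsim\theta\min\Big(1,\frac{|\gamma|\sigma_p}\lambda\Big)\gtrsim\theta\,|\Psi(v_2)-\Psi(v_0)|,
\]
and the claim follows.

Summing over $\mathcal{B}$, with the Cauchy--Schwarz inequality for the small points, we find
\begin{equation}\label{eq:eps}
\sum_{p\in\mathcal{B}}H_p\leqslant\varepsilon\,\frac Rh,\qquad\sum_{p\in\mathcal{B}}V_p\leqslant\varepsilon R,\qquad\text{where }\ \varepsilon=C\Big(\sqrt{\frac{\Lambda t}L}+\frac t{R\theta}\Big).
\end{equation}

\medskip
\emph{Step 3: $\varepsilon$ cannot be small.}
Start a random walk at a uniformly chosen point of the row $k=-n$ with $|\Re\zeta|\leqslant3R$. It makes $2n$ steps, from $(j,k)$ to $(j,k+1)$ with probability $1-\tau$ and to $(j-1,k+1)$ with probability $\tau$. Each lattice point is visited with probability at most $1/R$. The increments of $\Re\zeta$ are independent, with mean $0$ and variance at most $\tau$.

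Call the walk \emph{straight} if $\Re\zeta$ stays within $R/40$ of its initial value. A straight walk remains in $\mathcal{B}$. By Kolmogorov's inequality, from any starting point the walk fails to be straight with probability $\lesssim n\tau/R^2\lesssim\Lambda/(R\theta)$. This is at most $1/2$ when $C_\Lambda$ is large.

Stop the walk as soon as it leaves $\mathcal{B}$ or reaches a point with $\psi\geqslant1/2$. Initially $\psi=0$, and a step from $p$ changes $\psi$ by at most $V_p$ in expectation. By \eqref{eq:eps}, the expected final value of $\psi$ is at most $\varepsilon$. Hence the unstopped walk is straight and meets $\{\psi\geqslant1/2\}$ with probability at most $2\varepsilon$.

Assume that $\varepsilon\leqslant1/20$. We bound the same probability from below.
\begin{itemize}
\item If $\Im\zeta$ varies by at least $R/10$ along $\mathcal{P}$, then $\mathcal{P}$ meets at least $R/(10h)$ rows. By \eqref{eq:eps}, on one of them $\psi$ varies by at most $10\varepsilon$ over the range $|\Re\zeta|\leqslant4R-1$. So $\psi\geqslant1/2$ there, and every straight walk meets $\{\psi\geqslant1/2\}$.
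\item Otherwise $\mathcal{P}$ crosses a strip $\Re\zeta\in I$, where $I\subset[-2.5R,2.5R]$ has length $R/10$. A straight walk starting in the middle third of $I$ stays inside this strip and passes from below $\mathcal{P}$ to above it. Both are edge paths of the same triangulation, so they share a vertex, where $\psi=1$.
\end{itemize}
In both cases the probability is at least an absolute constant. Therefore $\varepsilon\geqslant c$. If $C_\Lambda$ is large, the term $Ct/(R\theta)$ in \eqref{eq:eps} is less than $c/2$, and we conclude that $L\lesssim\Lambda t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Since $g$ has at most $d$ roots, we may assume that $\rho$ is smaller than any given absolute constant. The polynomials $g(-1-x)$ and $x^dg(1/x)$ have the same form as $g$, with the same $t$ and $d$. For $\rho\leqslant1/2$, each of the maps $x\mapsto-1-x$ and $x\mapsto1/x$ sends a disc as in the theorem into another such disc, with $\rho$ replaced by $4\rho$. These maps generate the six permutations of the homogeneous coordinates $(x:1:-1-x)$. Using them and complex conjugation, we may assume \eqref{eq:norm} and $\theta=\arg z\geqslant0$. It is then enough to show that $g(ze^u)$ has $O(t+\rho d)$ zeros in $|u|\leqslant\rho$, for $\rho\leqslant1/20$.

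If $\theta\leqslant\rho$, this follows from Lemma \ref{lem:sector} with $\vartheta=3\rho$. So let $\rho<\theta$. Fix an absolute $\Lambda\geqslant3$ with $c_0\Lambda\geqslant C_0+2$, and put
\[
R=K(d+t/\rho),\qquad\mu=\max_{0\leqslant s\leqslant\rho}|g(ze^{is})|,
\]
where $K$ is a large absolute constant. Then $R\theta\geqslant R\rho\geqslant Kt$, so Proposition \ref{prop:decay} applies. Combine it with Lemma \ref{lem:row}, using $1+s/\theta\leqslant e^{Rs}$ and, for $s\geqslant\rho$, Lemma \ref{lem:upper}. This gives
\[
e^{-C_\Lambda t}A\ \lesssim\ \mu\int_0^\rho e^{-Rs}\,ds+RA\int_\rho^\infty e^{-Rs}\,ds\ \leqslant\ \frac\mu R+Ae^{-Kt}.
\]
For $K$ large enough, it follows that $\mu\geqslant e^{-Ct}RA$. Since $Q(5\rho)\leqslant30\rho$, Lemma \ref{lem:upper} now yields
\[
\max_{|u|\leqslant5\rho}|g(ze^u)|\leqslant\mu\,e^{C(t+R\rho)}.
\]
Apply Jensen's formula on the disc of radius $4\rho$ centered at a point $is$ where $\mu$ is attained. The zeros with $|u|\leqslant\rho$ lie within $2\rho$ of this center, so their number is $\lesssim t+R\rho\lesssim t+\rho d$.
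\end{proof}

\section{Checking a linear factor}

Theorem \ref{thm:mult} turns divisibility by a line into $t$ conditions at a single point.

\begin{corollary}\label{cor:test}
Let $f\in\mathbb{R}[x,y]$ have at most $t$ terms, let $a,b\in\mathbb{R}\setminus\{0\}$ and let $z\in\mathbb{C}\setminus\mathbb{R}$. Then $y-ax-b$ divides $f$ if and only if the first $t$ Taylor coefficients of $f(x,ax+b)$ at $z$ vanish.
\end{corollary}

For the line $y=x+1$, take $z=e^{2\pi i/3}$. Then $w=z+1$ satisfies $w^6=1$ and $z=w^2=w-1$, so no large powers have to be computed.

\begin{center}
{\bf Algorithm LINE}
\end{center}

\noindent{\bf Input:} The list of terms of $f=\sum_{i=1}^tc_ix^{\alpha_i}y^{\beta_i}\in\mathbb{Z}[x,y]$.

\smallskip
\noindent{\bf Output:} True if $y-x-1$ divides $f$, and False otherwise.

\smallskip
\noindent{\bf Step 1:} For $k=0,\ldots,t-1$, compute in $\mathbb{Z}[w]$ the number
\[
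s_k=\sum_{i=1}^tc_i\sum_{l=0}^k\binom{\alpha_i}{l}\binom{\beta_i}{k-l}\,w^{2\alpha_i+\beta_i-k-l}.
\]

\noindent{\bf Step 2:} Return True if all the $s_k$ are zero, and False otherwise.

\bigskip

The number $s_k$ is the coefficient of $(x-z)^k$ in $f(x,x+1)$, so the algorithm is correct by Corollary \ref{cor:test}. If $f$ has degree $d\geqslant1$ and $|c_i|\leqslant H$, it performs $O(t^3)$ arithmetic operations on integers of $O(t\log(d+1)+\log H)$ bits. The example $(x^3-1)^{t-1}$ shows that the first $t-1$ coefficients would not suffice.

\end{document}
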